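\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\CC}{CCdim}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Opt}{Opt}

\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{thm}{Theorem}

\title[Domination and the Dimension of Convex Surrogates]{Domination and the Dimension of Convex Surrogates for the Jaccard and $F$ Scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
The convex calibration dimension of a prediction problem is the least number of real parameters that a convex loss needs if minimizing it is to yield optimal predictions. For sets drawn from $n$ labels, Zhang (2026) placed this dimension between $2^{n-1}$ and $2^n-1$ for the Jaccard score and asked for its exact value. In this paper the value is shown to be $2^{n-1}$. For the $F_\beta$ scores the dimension is shown to be $n^2-O(n^{4/3})$, which determines the leading constant. Both proofs work with the positive-facing boundary of the convex hull of the scores, which Pruss used to characterize domination for proper scoring rules. It is also shown that any fixed positive Jaccard regret can be achieved in polynomial dimension with polynomial-time decoding, and that any fixed regret below $1/2$ requires dimension linear in $n$.
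\end{abstract}

\maketitle

\section{The main results}
When a prediction is a set of labels, such as the topics of a document or the pixels of an object, it is usually judged by its overlap with the true set, as measured by the Jaccard score or by an $F$ score. These scores are hard to optimize directly. So one learns to predict $d$ real numbers by minimizing a convex loss, and then converts the numbers to a set. How large must $d$ be if this is to lead to the best possible predictions? For both kinds of score, the answer has been known only up to a constant factor.

To make the question precise, let $\Omega$ be a finite set of outcomes and let $\mathcal P$ be the set of probability vectors in $\R^\Omega$. Call $p\in\mathcal P$ \textit{regular} if all its coordinates are positive. A prediction problem is given by a finite non-empty set $G\subseteq\R^\Omega$ of \textit{scores}, one for each available prediction, with higher values better. The expectation of $g\in G$ under $p$ is the scalar product $\ip pg$, and the \textit{regret} of $g$ is
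$$
    \Reg(p,g)=\max_{g'\in G}\ip p{g'}-\ip pg.
$$
Write $\Opt(p)$ for the set of scores that are optimal at $p$, i.e., have zero regret.

A \textit{surrogate of dimension $d$} consists of a convex set $D\subseteq\R^d$, a loss $L:D\to[0,\infty)^\Omega$ each of whose coordinates is convex, and a \textit{link} $\psi:D\to G$. Put
$$
    \Reg_L(p,z)=\ip p{L(z)}-\inf_{z'\in D}\ip p{L(z')}.
$$
For $\alpha\ge0$, say that the surrogate is \textit{$\alpha$-calibrated} provided that for each $p\in\mathcal P$ there is an $\e>0$ such that $\Reg_L(p,z)<\e$ implies $\Reg(p,\psi(z))\le\alpha$. It is \textit{calibrated} if it is $0$-calibrated. Ramaswamy and Agarwal~\cite{RA} showed that calibration is equivalent to statistical consistency, and defined the \textit{convex calibration dimension} $\CC G$ as the least dimension of a calibrated surrogate. They proved that $\CC G\le\dim\Conv G$, where $\Conv G$ is the convex hull of $G$, and they gave a lower bound which is restated as Lemma~\ref{lem:face} below.

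Our concern is with the case where the outcomes $A$ and the predictions $B$ both range over the subsets of $N=\{1,\dots,n\}$. The Jaccard score (or intersection over union) and, for a fixed $\beta>0$, the $F_\beta$ score are given by
$$
    J_B(A)=\frac{|A\cap B|}{|A\cup B|}
    \qquad\text{and}\qquad
    F_B(A)=\frac{(1+\beta^2)|A\cap B|}{\beta^2|A|+|B|},
$$
with $J_\varnothing(\varnothing)=F_\varnothing(\varnothing)=1$. Let $\mathcal J=\{J_B:B\subseteq N\}$ and $\mathcal F_\beta=\{F_B:B\subseteq N\}$.

Dembczy\'nski, et al.~\cite{DWCH} found that $n^2+1$ expectations suffice for maximizing the $F_1$ score, and calibrated surrogates of that dimension were given in \cite{NBR} and, for all $\beta$, in \cite{ZRA}. Recently, Zhang~\cite{ZhangF, ZhangJ} proved that
$$
    \Big(\frac2{3\sqrt3}-o(1)\Big)n^2\le\CC\mathcal F_1\le n^2-n+1
$$
and that
$$
    2^{n-1}\le\CC\mathcal J\le 2^n-1.
$$
In both cases the upper bound is the dimension of the convex hull. The exact value of $\CC\mathcal J$ is posed as an open problem in \cite{ZhangJ}. The purpose of this paper is to close the two constant-factor gaps. They close in opposite directions.

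\begin{thm}\label{th:jac}
For every $n\ge1$, we have $\CC\mathcal J=2^{n-1}$, and this dimension is attained by a piecewise linear loss.
\end{thm}

\begin{thm}\label{th:f}
For every $\beta>0$ there is a constant $C_\beta$ such that for all $n\ge2$,
$$
    n^2-C_\beta n^{4/3}\le\CC\mathcal F_\beta\le n^2-n.
$$
\end{thm}

The idea behind both results comes from the theory of proper scoring rules. Say that $g$ \textit{weakly dominates} $g'$ if $g\ge g'$ at every outcome. Following Pruss~\cite{Pruss}, call a point of $\Conv G$ \textit{positive-facing} if it maximizes $\ip p\cdot$ over $\Conv G$ for some regular $p$, and write $\bdy^+\Conv G$ for the set of such points. Pruss showed that, apart from a condition on infinite scores, a proper scoring rule guarantees the domination of incoherent forecasts exactly when its scores are dense in the positive-facing boundary of their convex hull. The rest of the hull need not be reached, since it is dominated. (The connection between undominated points and positive normals goes back to Arrow, Barankin and Blackwell~\cite{ABB}.)

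We apply the same thought to surrogates. The bound $\CC G\le\dim\Conv G$ can be obtained by parametrizing all of $\Conv G$ affinely. But it is enough to parametrize the positive-facing boundary, and enough to do so concavely. Among other things, this tells us exactly when the bound is sharp.

\begin{prp}\label{prp:sharp}
For any prediction problem $G$, the following are equivalent:
\begin{enumerate}
    \item[(a)] $\CC G=\dim\Conv G$;
    \item[(b)] no member of $\Conv G$ weakly dominates another member;
    \item[(c)] $\bdy^+\Conv G=\Conv G$.
\end{enumerate}
\end{prp}

To see the geometry, take the Jaccard score with $n=2$ and leave out the empty set. Listing the outcomes in the order $\{1\},\{2\},\{1,2\}$, we have
$$
    J_{\{1\}}=(1,0,\tfrac12),\qquad J_{\{2\}}=(0,1,\tfrac12),\qquad J_{\{1,2\}}=(\tfrac12,\tfrac12,1).
$$
The convex hull is a triangle. The midpoint of the first two vertices is weakly dominated by the third, and the positive-facing boundary consists of the two sides that meet at the third vertex. These two sides are traced by
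$$
    S(x)=\Big(\frac{1+x}2,\ \frac{1-x}2,\ 1-\frac{|x|}2\Big),\qquad -1\le x\le1,
$$
and the domination is just what makes the bend at $0$ concave. So the two singletons can share one coordinate. For general $n$, a suitable mixture of any non-empty proper subset and its complement is weakly dominated by the prediction $N$. Each such pair can then share a coordinate, which halves the dimension.\footnote{An earlier case of a piecewise linear loss beating the dimension of the convex hull is the surrogate of Ramaswamy, Tewari and Agarwal~\cite{RTA} for classification with abstention.}

For the $F$ scores, by contrast, $\bdy^+\Conv\mathcal F_\beta$ has a face of nearly full dimension. We start, as Zhang~\cite{ZhangF} does, from a probability at which all predictions containing a fixed core of labels are tied. That probability is supported on small sets, and so it detects only part of the dimension of the tied scores. Making it regular breaks the ties between predictions of different sizes. The new step is to show that $O(n^{1/3})$ further labels suffice to restore these ties.

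Since the dimension in Theorem~\ref{th:jac} is exponential, one may want to tolerate some regret. Zhang~\cite{ZhangJ} gave an $\alpha$-calibrated surrogate for $\mathcal J$ of dimension $O(n/\alpha^2)$, but its link may search all $2^n$ predictions. With a polynomial-time link, the guarantee there is $\alpha=3-2\sqrt2$. Zhang asked for matching lower bounds on the dimension, and for efficient links with arbitrarily small $\alpha$. Our last result gives both, for fixed $\alpha$.

\begin{thm}\label{th:approx}
Let $0<\alpha<1/2$.
\begin{enumerate}
    \item[(a)] Every $\alpha$-calibrated surrogate for $\mathcal J$ has dimension at least $(\frac12-\alpha)\lfloor n/2\rfloor$.
    \item[(b)] There is a surrogate for $\mathcal J$ of dimension $O(n^3/\alpha^2)$, with a loss of the form $L(z)(A)=\|z-\Phi(A)\|_2^2$, such that for all $p$ and $z$,
    $$
        \Reg(p,\psi(z))\le\alpha+8(n+1)\sqrt{\Reg_L(p,z)}.
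    $$
    It is given by a random construction that succeeds with probability at least $1-2^{-n}$. The map $\Phi$ can be evaluated in $(n/\alpha)^{O(1)}$ operations, and the link $\psi$ in $2^{O(1/\alpha^2)}n^{O(1)}$ operations.
\end{enumerate}
\end{thm}

Thus for each fixed $\alpha\in(0,1/2)$ the least dimension of an $\alpha$-calibrated surrogate is $\Theta(n)$. Part (b) should be compared with the approximation scheme of Chierichetti, et al.~\cite{CKPV} for the Jaccard median. That scheme takes an explicit list of outcomes, whereas a link sees only the vector $z$.

We do not determine the second-order term in Theorem~\ref{th:f} or the best dependence on $\alpha$ in Theorem~\ref{th:approx}.

\section{Proofs}
Write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. Since $\Opt(p)$ is unchanged by rescaling $p$, we will sometimes leave probabilities unnormalized. All our lower bounds come from the following consequence of the Borsuk--Ulam theorem, where $\mathbb S^d$ is the unit sphere in $\R^{d+1}$.

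\begin{lem}\label{lem:antipodal}
Suppose $G$ has an $\alpha$-calibrated surrogate of dimension $d$, and let $x\mapsto p_x$ be a continuous map from $\mathbb S^d$ to $\mathcal P$. Then there are $x\in\mathbb S^d$ and $g\in G$ such that $g$ has regret at most $\alpha$ at both $p_x$ and $p_{-x}$.
\end{lem}

\begin{proof}
Let $H(p)=\inf_z\ip p{L(z)}$. As an infimum of continuous functions, $H$ is upper semicontinuous. Given $p\in\mathcal P$ and $\eta\in(0,1)$, every $q\in\mathcal P$ close enough to $p$ satisfies $q\ge(1-\eta)p$. Since $L\ge0$, for such $q$ we have
\begin{equation}\label{eq:near}
    \ip q{L(z)}\ge(1-\eta)\ip p{L(z)}\quad\text{for all }z\in D.
\end{equation}
So $H$ is also lower semicontinuous.

Fix $\e>0$. The sets $\{p:\Reg_L(p,z)<\e\}$, for $z\in D$, are open and cover $\mathcal P$. Take a finite subcover, and average the corresponding points $z$ by a subordinate partition of unity. By convexity, we get a continuous $\zeta:\mathcal P\to D$ with $\Reg_L(p,\zeta(p))<\e$ for all $p$. By the Borsuk--Ulam theorem, there is an $x_\e$ such that $\zeta(p_{x_\e})=\zeta(p_{-x_\e})$. Call this common value $z_\e$.

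Let $\e\to0$ along a sequence for which $x_\e$ converges to some $x$ and $\psi(z_\e)$ is a fixed $g$. For each $\eta$ and either sign, \eqref{eq:near} eventually gives
$$
    (1-\eta)\ip{p_{\pm x}}{L(z_\e)}\le\ip{p_{\pm x_\e}}{L(z_\e)}<H(p_{\pm x_\e})+\e.
$$
Since $H$ is continuous, $\Reg_L(p_{\pm x},z_\e)\to0$. By $\alpha$-calibration, $\Reg(p_{\pm x},g)\le\alpha$.
\end{proof}

The next lemma is a reformulation of \cite[Theorem~16]{RA}. We derive it from Lemma~\ref{lem:antipodal} for completeness. For regular $p$, it says that $\CC G$ is at least the dimension of any face of $\Conv G$ that lies in $\bdy^+\Conv G$.

\begin{lem}\label{lem:face}
Let $p\in\mathcal P$, and let $W$ be the span of the restrictions to the support of $p$ of the differences $g-g'$ for $g,g'\in\Opt(p)$. Then $\CC G\ge\dim W$.
\end{lem}

\begin{proof}
Suppose there is a calibrated surrogate of dimension $d<\dim W$. Extend the members of $W$ by zero, and identify $\mathbb S^d$ with the unit sphere of a subspace of $W$. Fix $\e>0$ so small that for all $x\in\mathbb S^d$ the vector $p+\e x$ is positive on the support of $p$ and $\Opt(p+\e x)\subseteq\Opt(p)$. Let $p_x$ be the normalization of $p+\e x$.

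Then $\Opt(p_x)$ consists of the maximizers of $\ip x\cdot$ over $\Opt(p)$, and $\Opt(p_{-x})$ consists of the minimizers. As $x$ is a non-zero member of $W$, the function $\ip x\cdot$ is not constant on $\Opt(p)$. So the two sets are disjoint for every $x$, contrary to Lemma~\ref{lem:antipodal}.
\end{proof}

Our upper bounds on $\CC$ come from the following lemma. It is akin to the result of Finocchiaro, Frongillo and Waggoner~\cite{FFW} that a piecewise linear convex loss with the same optimal expected values as the target loss has a calibrated link.

\begin{lem}\label{lem:concave}
Let $D\subseteq\R^d$ be convex. Suppose $S:D\to\Conv G$ has concave coordinates and its range includes $G\cap\bdy^+\Conv G$. Then for any sufficiently large constant $M$, the loss $L=M-S$ has a link with $\Reg(p,\psi(z))\le|G|\Reg_L(p,z)$ for all $p$ and $z$. In particular, $\CC G\le d$.
\end{lem}

\begin{proof}
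Choose $M$ so that $L\ge0$. For each $z$, write $S(z)$ as a convex combination $\sum_g\lambda_g g$ of members of $G$, and let $\psi(z)$ be a member with the largest weight.

Given $p\in\mathcal P$, take regular probabilities converging to $p$. Some $g\in G$ is optimal at infinitely many of them. This $g$ is optimal at $p$, and it is positive-facing and hence in the range of $S$. Thus $\sup_z\ip p{S(z)}=\max_g\ip pg$, and so
$$
    \Reg_L(p,z)=\sum_g\lambda_g\Reg(p,g)\ge\frac{\Reg(p,\psi(z))}{|G|},
$$
as required.
\end{proof}

The last lemma is what restores the ties in the proof of Theorem~\ref{th:f}.

\begin{lem}\label{lem:poly}
Let $h$ and $r$ be positive integers, and let $f$ be any real function on $\{1,\dots,rh\}$. Then there are polynomials $P_1,\dots,P_r$ of degree at most $2h$ such that
$$
    f(k)=P_1(k)+\sum_{j=2}^rP_j(k)^+\qquad\text{for }k=1,\dots,rh.
$$
\end{lem}

\begin{proof}
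Let $I_j=\{(j-1)h+1,\dots,jh\}$ and $\varphi_j(k)=\prod_{a\in I_j}(k-a)^2$. If $k\in I_l$, then comparing the products factor by factor shows that
$$
    \varphi_1(k)>\dots>\varphi_l(k)=0<\dots<\varphi_r(k).
$$
Let $f_j$ be the polynomial of degree less than $h$ that agrees with $f$ on $I_j$, and let $V_j=f_j-\lambda\varphi_j$. Take $\lambda$ so large that for every $l$ and every $k\in I_l$,
$$
    V_1(k)<\dots<V_l(k)>\dots>V_r(k).
$$
Put $P_1=V_1$ and $P_j=V_j-V_{j-1}$ for $j\ge2$. For $k\in I_l$, the sum in the statement telescopes to $V_l(k)=f(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jac}]
For a non-empty proper subset $B$ of $N$, write $B^c=N\setminus B$ and $v_B=|B|(J_B-J_N)$. Since $|A\cup B|\ge|B|$, for every outcome $A$ we have
$$
    |B|J_B(A)+|B^c|J_{B^c}(A)\le|A\cap B|+|A\cap B^c|=|A|=nJ_N(A).
$$
In other words,
\begin{equation}\label{eq:dom}
    v_B+v_{B^c}\le0.
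\end{equation}

Let $\mathcal B$ be the family of non-empty subsets of $N\setminus\{1\}$. It has $2^{n-1}-1$ members, one from each complementary pair of non-empty proper subsets. Let $D$ be the set of vectors $x$, with coordinates $x_\varnothing$ and $x_B$ for $B\in\mathcal B$, such that
$$
    x_\varnothing\ge0\qquad\text{and}\qquad x_\varnothing+\sum_{B\in\mathcal B}\big(|B|x_B^++|B^c|x_B^-\big)\le1.
$$
This is a convex polytope in $\R^{2^{n-1}}$. Define
$$
    S(x)=J_N+x_\varnothing(J_\varnothing-J_N)+\sum_{B\in\mathcal B}\min(x_Bv_B,\,-x_Bv_{B^c}),
$$
where the minimum is taken separately at each outcome. Each coordinate of $S$ is a sum of minima of affine functions, and so is concave and piecewise linear.

By \eqref{eq:dom}, the minimum equals $x_Bv_B$ when $x_B\ge0$ and $-x_Bv_{B^c}$ when $x_B\le0$, at every outcome. Hence for $x\in D$ the point $S(x)$ is the convex combination that gives weight $x_\varnothing$ to $J_\varnothing$, weight $|B|x_B^+$ to $J_B$, weight $|B^c|x_B^-$ to $J_{B^c}$, and the remaining weight to $J_N$. So $S$ maps $D$ into $\Conv\mathcal J$. Every member of $\mathcal J$ is the value of $S$ at a point of $D$ with at most one non-zero coordinate. By Lemma~\ref{lem:concave}, $\CC\mathcal J\le2^{n-1}$.\footnote{Some authors require the loss to be defined on all of $\R^d$. For this, use the same formula for $S$ everywhere, and add to $1-S$ a multiple of the $\ell^1$ distance to $D$, with the multiplier exceeding the Lipschitz constants of the coordinates of $S$. The result is convex and piecewise linear, and at each point it is at least as large as at a nearest point of $D$. Link each point in the same way as that nearest point.}

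The reverse inequality is due to Zhang~\cite{ZhangJ}, whose argument we recall. Let $\mathcal U$ be the family of subsets of $N$ that contain $1$, and give each $A\in\mathcal U$ the weight $1/(|A|-1)!$. Fix $B\in\mathcal U$ with $|B|=c+1$. The outcomes $A\in\mathcal U$ for which $A\setminus B$ is a given set of size $j$ contribute to the weighted sum of $J_B$ the amount
$$
    \sum_{i=0}^c\binom ci\frac{i+1}{(c+j+1)(i+j)!}=\sum_{i=0}^c\binom ci\frac1{(i+j+1)!}.
$$
To check this identity, multiply the right-hand side by $c+j+1=(i+j+1)+(c-i)$ and use $\binom ci(c-i)=\binom c{i+1}(i+1)$. Thus the weighted sum of $J_B$ is $\kappa=\sum_{A\in\mathcal U}1/|A|!$ for every $B\in\mathcal U$. A non-empty $B\notin\mathcal U$ does worse than $B\cup\{1\}$.

Now give the outcome $\varnothing$ the weight $\kappa$, and all remaining outcomes weight zero. The optimal predictions are then the members of $\mathcal U\cup\{\varnothing\}$, and this family is also the support of the weights. The matrix $(J_B(A))$ indexed by the non-empty subsets of $N$ is positive definite~\cite{BJD}. So the restrictions of the $2^{n-1}+1$ optimal scores to the support are linearly independent, and Lemma~\ref{lem:face} gives $\CC\mathcal J\ge2^{n-1}$.\footnote{With the convention $J_\varnothing(\varnothing)=0$, the score $J_\varnothing$ is not positive-facing. Omitting the coordinate $x_\varnothing$ and the weight on $\varnothing$ then shows that the dimension is exactly $2^{n-1}-1$.}
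\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:f}]
Put $w=\beta^2$, and for $i,k\in N$ let
$$
    e_{ik}(A)=\frac{(1+w)\ind[i\in A]}{w|A|+k}.
$$
Then $F_B=\sum_{i\in B}e_{i|B|}$ for non-empty $B$. So every score is a linear combination of $F_\varnothing$, $F_N$ and the $e_{ik}$ with $k<n$, with coefficients satisfying $x_\varnothing+x_N+\sum_{i,k}x_{ik}/k=1$. Hence $\dim\Conv\mathcal F_\beta\le n^2-n+1$.

At an outcome of size $m$, the average of the scores $F_{\{i\}}$ is $(1+w)m/(nwm+n)$, while $F_N$ is $(1+w)m/(wm+n)$. Thus $F_N$ weakly dominates this average and differs from it. By Proposition~\ref{prp:sharp}, whose proof below does not use the present theorem, $\CC\mathcal F_\beta\le n^2-n$.

For the lower bound we may assume that $n$ is large in terms of $\beta$. Let
$$
    c=\lceil n^{1/3}\rceil,\qquad h=\Big\lfloor\frac{n^{2/3}}{4(1+\beta)}\Big\rfloor,\qquad M=2h+1,\qquad r=\lceil n/h\rceil.
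$$
Then $r=O(n^{1/3})$, $M\le n-c$ and $wM^2+cM<cn$. Fix a set $C$ of $c$ labels, the core.

We first tie all the predictions that contain $C$. For $1\le m\le M$, let
$$
    b_m=\frac m{wm+n}\qquad\text{and}\qquad a_m=(wm+c)b_m,
$$
so that $a_m+(n-c)b_m=m$. We have $0<a_m<m$ since $c<n$, and $a_m<c$ since $wm^2+cm<cn$. So there is a distribution on $\{0,\dots,\min(c,m)\}$ with full support and mean $a_m$. Draw $|A\cap C|$ from it, and then draw $A$ uniformly from the sets of size $m$ that meet $C$ in that many labels. Such sets exist because $m\le n-c$. This gives a probability $p_m$ whose support is the family of all sets of size $m$.

Under $p_m$, a label outside $C$ belongs to $A$ with probability $b_m$, and a label in $C$ does so with probability $a_m/c=b_m(1+wm/c)$. Therefore
$$
    \ip{p_m}{F_B}=(1+w)b_m\,\frac{|B|+wm|B\cap C|/c}{|B|+wm}.
$$
This equals $(1+w)b_m$ if $B\supseteq C$ and is smaller otherwise. So if $p_0=p_1+\dots+p_M$, then $\Opt(p_0)=\{F_B:B\supseteq C\}$.

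Next we make $p_0$ regular. Let $u\in\R^\Omega$ be identically $1$. By symmetry, $\ip u{F_B}=\gamma(|B|)$ for some function $\gamma$. Let $Q(k)=\prod_{m=1}^M(wm+k)$. By Lemma~\ref{lem:poly}, there are polynomials $P_1,\dots,P_r$ of degree less than $M$ such that
\begin{equation}\label{eq:restore}
    \gamma(k)Q(k)+P_1(k)+\sum_{j=2}^rP_j(k)^+=0\qquad\text{for }k=1,\dots,n.
\end{equation}
Number the labels so that $1\in C$ and $2,\dots,r\notin C$, and put $P_i=0$ for $i>r$. By partial fractions, there are reals $y_{im}$ such that
$$
    \frac{P_i(k)}{Q(k)}=\sum_{m=1}^M\frac{(1+w)y_{im}}{wm+k}.
$$
For $1\le m\le n-1$, the indicator vectors of the sets of size $m$ span $\R^n$. So there is a $q\in\R^\Omega$, supported on the sets of sizes $1,\dots,M$, such that $\sum_{|A|=m,\,i\in A}q(A)=y_{im}$ for all $i$ and all $m\le M$. For non-empty $B$ we then have
$$
    \ip q{F_B}=\sum_{i\in B}\frac{P_i(|B|)}{Q(|B|)}.
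$$

Let $p=p_0+\e(u+q)$, with $\e>0$ small. Then $p$ is positive everywhere, because $p_0$ is positive on the support of $q$, and $\Opt(p)\subseteq\Opt(p_0)$. If $B\supseteq C$ and $|B|=k$, then \eqref{eq:restore} gives
$$
    Q(k)\ip{u+q}{F_B}=\sum_{j\in B\cap\{2,\dots,r\}}P_j(k)-\sum_{j=2}^rP_j(k)^+\le0,
$$
and $F_B$ is optimal at $p$ whenever equality holds.

Let $T=N\setminus(C\cup\{2,\dots,r\})$ and $t=|T|=n-c-r+1$. Let $U_k$ consist of $C$ together with the labels $j\in\{2,\dots,r\}$ such that $P_j(k)>0$. We have shown that $U_k\cup E$ is optimal at $p$ for every $E\subseteq T$ of size $k-|U_k|$. If $c+r\le k\le c+t-1$, this size lies between $1$ and $t-1$. Fix $i_0\in T$. Exchanging a label $i\in E$ for $i_0\notin E$, we find that each of the vectors
$$
    e_{ik}-e_{i_0k},\qquad i\in T\setminus\{i_0\},\quad c+r\le k\le c+t-1,
$$
is a difference of two members of $\Opt(p)$.

These $(t-1)(t-r)$ vectors are linearly independent. For suppose that $\sum_{i,k}\lambda_{ik}(e_{ik}-e_{i_0k})=0$. Evaluate this on the sets of size $m$, and use again that their indicator vectors span $\R^n$. We get
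$$
    \sum_k\frac{\lambda_{ik}}{wm+k}=0\qquad\text{for }i\in T\setminus\{i_0\}\text{ and }m=1,\dots,n-1.
$$
As a function of $m$, the left-hand side is rational, with a numerator of degree less than $t-r\le n-1$. Having $n-1$ zeros, it vanishes identically. Its terms have distinct poles, so every $\lambda_{ik}$ is zero. By Lemma~\ref{lem:face},
$$
    \CC\mathcal F_\beta\ge(t-1)(t-r)\ge(n-c-2r)^2=n^2-O(n^{4/3}),
$$
with a constant depending only on $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
For (a), let $m=\lfloor n/2\rfloor$, and suppose there is an $\alpha$-calibrated surrogate of dimension $d<(\frac12-\alpha)m$. Name $2m$ of the labels $(i,+)$ and $(i,-)$, for $1\le i\le m$. For $x=(x_0,\dots,x_d)\in\mathbb S^d$, let $x(i)=\sum_jx_ji^j$. At most $d$ of the numbers $x(1),\dots,x(m)$ are zero. By compactness, there is a $\Lambda$ such that for every $x$ we have $\Lambda|x(i)|\ge1$ for at least $m-d$ values of $i$.

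Let $p_x$ be the law of the random set that contains $(i,\pm)$ with probability $\min(1,\Lambda x(i)^\pm)$, independently, and contains no other label. This depends continuously on $x$. The random set has at most $m$ members, and at least $m-d$ labels belong to it with certainty. Predicting just those labels scores at least $1-d/m>\frac12+\alpha$. So a prediction with regret at most $\alpha$ at $p_x$ has expected score above $\frac12$.

But if $A$ is in the support of $p_x$ and $A'$ is in the support of $p_{-x}$, then $A$ and $A'$ are non-empty and disjoint. So $J_\varnothing(A)=J_\varnothing(A')=0$, while for non-empty $B$,
$$
    J_B(A)+J_B(A')\le\frac{|A\cap B|+|A'\cap B|}{|B|}\le1.
$$
Thus no prediction has regret at most $\alpha$ at both $p_x$ and $p_{-x}$, which contradicts Lemma~\ref{lem:antipodal}.

For (b), we use the fact that the Jaccard score dominates its linearization. Let $|B|=|B^*|=k\ge1$. The function $\varphi(i)=i/(|A|+k-i)$ is convex for $i<|A|+k$, and $\varphi'=(1+\varphi)^2/(|A|+k)$. Hence
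\begin{equation}\label{eq:tangent}
    J_B(A)-J_{B^*}(A)\ge(1+J_{B^*}(A))^2X(A),
\end{equation}
where
$$
    X(A)=\frac{|A\cap B|-|A\cap B^*|}{|A|+k}\in[-\tfrac12,\tfrac12].
$$
The link will guess a short hash of an optimal $B^*$ and maximize an estimate of the expected right-hand side, in the manner of the exhaustive sampling of Arora, Karger and Karpinski~\cite{AKK}.

Like Zhang~\cite{ZhangJ}, we use minwise hashing~\cite{Broder}, here in the one-bit form of \cite{LK}. Order $N$ uniformly at random, and attach independent fair bits to the labels and to one extra symbol. Let $\chi(A)$ be the bit of the first member of $A$, or of the extra symbol if $A$ is empty. The sets $A$ and $B$ select the same symbol with probability $J_B(A)$. So $\chi(A)=\chi(B)$ with probability $(1+J_B(A))/2$.

Let $R=8n$ and $T=\lceil16/\alpha^2\rceil$. For $1\le s\le R$ and $1\le t\le T$, let $\xi_{st}=(\chi_{st},\chi'_{st})$, where all the components are independent copies of $\chi$. Define
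\begin{align*}
    \hat J_B(A)&=\frac2{RT}\sum_{s,t}\ind[\chi_{st}(A)=\chi_{st}(B)]-1,\\
    W_{s,B}(A)&=\frac4T\sum_t\ind[\xi_{st}(A)=\xi_{st}(B)].
\end{align*}
We claim that with probability at least $1-2^{-n}$, for all $A$ and $B$,
\begin{equation}\label{eq:hash}
    |\hat J_B(A)-J_B(A)|\le\frac\alpha4
    \quad\text{and}\quad
    \frac1R\sum_s\big|W_{s,B}(A)-(1+J_B(A))^2\big|\le\alpha.
\end{equation}
Fix $A$ and $B$. By Hoeffding's inequality, the first bound fails with probability at most $2\exp(-\alpha^2RT/32)$. Each $W_{s,B}(A)$ has mean $(1+J_B(A))^2$ and variance at most $4/T$, so the average in the second bound has expectation at most $\alpha/2$. Changing one $\xi_{st}$ changes that average by at most $4/(RT)$. By McDiarmid's inequality, the second bound fails with probability at most $\exp(-\alpha^2RT/32)$. Since $\alpha^2RT/32\ge4n$, the total probability of failure is at most $3\cdot4^ne^{-4n}\le2^{-n}$. From now on, fix hashes that satisfy \eqref{eq:hash}.

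For all $s$ and $t$, all $b\in\{0,1\}^2$ and all $i,k\in N$, let $\Phi(A)$ have the coordinates
$$
    \Phi_{s,t,b}(A)=\ind[\xi_{st}(A)=b]
    \quad\text{and}\quad
    \Phi_{s,t,b,i,k}(A)=\frac{\ind[\xi_{st}(A)=b]\,\ind[i\in A]}{|A|+k}.
$$
There are $d=4RT(n^2+1)=O(n^3/\alpha^2)$ of them. Given $z\in\R^d$, the link forms a list of candidates. One candidate is $\varnothing$. Moreover, for each $s$, each $k\in N$ and each string $(b_1,\dots,b_T)$ of members of $\{0,1\}^2$, there is a candidate consisting of $k$ labels $i$ with the largest values of
\begin{equation}\label{eq:rank}
    \frac4T\sum_tz_{s,t,b_t,i,k}.
\end{equation}
The link returns the score of a candidate $B$ that maximizes
\begin{equation}\label{eq:value}
    \frac2{RT}\sum_{s,t}\big(z_{s,t,(\chi_{st}(B),0)}+z_{s,t,(\chi_{st}(B),1)}\big)-1.
\end{equation}
There are at most $Rn4^T+1$ candidates, which gives the stated running time.

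Fix $p$ and $z$, write $E_p$ for expectation over $A$ under $p$, and let $\delta=\sqrt{\Reg_L(p,z)}=\|z-E_p\Phi\|_2$. Let $B^*$ be optimal at $p$. We claim that some candidate has regret at most $\alpha/2+8n\delta$. This is clear if $B^*=\varnothing$. Otherwise, by \eqref{eq:hash} there is an $s$ such that
$$
    E_p\big|W_{s,B^*}-(1+J_{B^*})^2\big|\le\alpha.
$$
Let $B$ be the candidate for this $s$, for $k=|B^*|$ and for $b_t=\xi_{st}(B^*)$. The quantity \eqref{eq:rank} is then within $4\delta$ of the expectation of $W_{s,B^*}(A)\ind[i\in A]/(|A|+k)$. Its sum over $i\in B$ is at least its sum over $i\in B^*$, and so $E_p(W_{s,B^*}X)\ge-8n\delta$. By \eqref{eq:tangent} and the bound $|X|\le\frac12$,
$$
    \ip p{J_B-J_{B^*}}\ge-\frac\alpha2-8n\delta,
$$
which proves the claim.

Finally, by \eqref{eq:hash}, the quantity \eqref{eq:value} is within $\alpha/4+4\delta$ of $\ip p{J_B}$ for every $B$. So the link's choice is worse than the best candidate by at most $\alpha/2+8\delta$, and its regret is at most $\alpha+8(n+1)\delta$.
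\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:sharp}]
Let $W$ be the span of the differences of members of $G$, so that $\dim W=\dim\Conv G$. Applying Lemma~\ref{lem:concave} to an affine parametrization of $\Conv G$ gives $\CC G\le\dim W$. A positive-facing point is not weakly dominated by any other point of $\Conv G$, so (c) implies (b).

Suppose (b) holds. Every member of $W$ is a positive multiple of a difference of two points of $\Conv G$, so $W$ is disjoint from the compact convex set $\mathcal P$. By strict separation, some linear functional vanishes on $W$ and is positive on $\mathcal P$. After rescaling, it is $\ip p\cdot$ for a regular $p$. This functional is constant on $\Conv G$, which gives (c). And since $\Opt(p)=G$, Lemma~\ref{lem:face} gives (a).

Now suppose (b) fails, so that $W$ contains a non-zero vector $v\ge0$. Let $\pi$ be the orthogonal projection with kernel $\R v$, and let $D=\pi[\Conv G]$. This is a convex set of dimension $\dim W-1$. For $z\in D$, the points of $\Conv G$ that project to $z$ form a compact segment parallel to $v$, possibly degenerate. Let $S(z)$ be the endpoint that weakly dominates the rest of the segment.

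A convex combination of $S(z)$ and $S(z')$ lies in $\Conv G$ and projects to the corresponding combination of $z$ and $z'$. It is therefore weakly dominated by the value of $S$ there, which means that the coordinates of $S$ are concave. Moreover, a positive-facing $g$ is weakly dominated by no other point of $\Conv G$, so $g=S(\pi g)$. By Lemma~\ref{lem:concave}, $\CC G\le\dim W-1$, and (a) fails.
\end{proof}

\end{document}
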